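\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Coarse tangent fields with sharp summability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 46B20}

\begin{document}

\begin{abstract}
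David, Eriksson-Bique and Schul proved that a doubling subset of Hilbert space which badly fits $d$-planes has, for each $\eps>0$, a $(d-1)$-dimensional coarse $\eps$-tangent field. We show that one field works for all $\eps$, and that it satisfies a traveling salesman estimate with every exponent $p>2$. This range is optimal. We also show that their theorem holds in a Banach space exactly when the space is superreflexive. These results answer three of their questions.

At the critical exponent, we prove that the best constant in their theorem has order $\eps^{-2}\log(1/\eps)$ for every $d\geq2$. For line fields we obtain summability with the optimal gauge $t^2/\log(1/t)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve of finite length is close to a line at most locations and scales, and the Analyst's Traveling Salesman Theorem of Jones \cite{Jones} says how close. The line depends on the curve. Near a sufficiently thin set, however, one may hope to restrict its direction before the curve is known. Alberti, Cs\"ornyei and Preiss \cite{ACP} proved an infinitesimal statement of this kind: a planar set of zero area carries a line field to which every rectifiable curve is tangent at almost every point where it meets the set. David, Eriksson-Bique and Schul \cite{DES} found a quantitative counterpart, the coarse tangent field. This paper studies how accurate such fields can be, and in which spaces they exist.

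\subsection{Coarse tangent fields}
Throughout, $\X$ is a real Banach space and $2\le d\le\dim\X$. The definitions in this subsection come from \cite{DES}.

\begin{definition}
A set $E\subseteq\X$ \emph{badly fits $d$-planes} if there is $\eps_0\in(0,1)$ with the following property. For every $d$-dimensional subspace $V$, every $y\in\X$ and every $r>0$, some $z\in V$ with $|z|\le r$ has $\dist(y+z,E)>\eps_0r$.
\end{definition}

Examples are porous subsets of $\R^d$ and, more generally, sets of Assouad dimension less than $d$.

Put $r_j=2^{-j}$, and let $\mathcal N_j$ be a maximal $r_j$-separated subset of $E$. The closed balls $B(x,2r_j)$, with $j\in\Z$ and $x\in\mathcal N_j$, form a \emph{multiresolution family} $\cF$ for $E$. A \emph{field} $\tau$ assigns a $(d-1)$-dimensional subspace to each $B\in\cF$. For a rectifiable curve $\Gamma$, write $\ell(\Gamma)=\mathcal H^1(\Gamma)$ and
\[
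\cF(\Gamma)=\{B\in\cF: B\cap\Gamma\ne\emptyset,\ \diam B\le\diam\Gamma\}.
\]
Given an inflation parameter $A\ge1$, set
\begin{align*}
\beta^\tau_\Gamma(AB)&=\frac1{\diam AB}\inf_L\ \sup_{x\in\Gamma\cap AB}\dist(x,L),\\
\theta^\tau_\Gamma(AB)&=\frac1{\diam AB}\inf_L\Big(\sup_{x\in\Gamma\cap AB}\dist(x,L)+\sup_{y\in L\cap AB}\dist(y,\Gamma)\Big),
\end{align*}
where $L$ runs over the affine lines whose direction lies in $\tau(B)$. Allowing all lines in the first formula gives Jones' number $\beta_\Gamma(AB)$. By the \emph{data} we mean $\X$, $d$, $\eps_0$, $A$ and the doubling constant of $E$.

\begin{theorem}[{\cite[Theorem 1.11]{DES}}]\label{thm:DES}
Let $E$ be a doubling subset of a Hilbert space that badly fits $d$-planes. For each $\eps>0$ there are a field $\tau$ and a constant $C(\eps)$, the latter depending only on $\eps$ and the data, such that every rectifiable curve $\Gamma$ satisfies
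\begin{equation}\label{eq:weak}
\sum_{B\in\cF(\Gamma):\ \theta^\tau_\Gamma(AB)\ge\eps}\diam B\le C(\eps)\,\ell(\Gamma).
\end{equation}
\end{theorem}

A field satisfying \eqref{eq:weak} is a \emph{coarse $\eps$-tangent field}. Questions 1.18, 1.20 and 1.21 of \cite{DES} ask whether $\tau$ can be made independent of $\eps$, for which $p$ the numbers $\beta^\tau_\Gamma$ can be made $p$-summable, and which Banach spaces can replace Hilbert space. That paper settles the first question for $d\le2$ and shows that $p=2$ is impossible. It does not obtain any finite $p$, even in the plane.

\subsection{Main results}
Call $\X$ \emph{$q$-convex}, where $2\le q<\infty$, if it has an equivalent norm such that, for some $\kappa>0$,
\begin{equation}\label{eq:convex}
1-\big|\tfrac{u+v}2\big|\ge\kappa|u-v|^q\qquad\text{whenever }|u|=|v|=1.
\end{equation}
Hilbert spaces are $2$-convex. By a theorem of Pisier \cite{Pisier}, a space is superreflexive if and only if it is $q$-convex for some $q$.

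In the next three theorems, $E\subseteq\X$ is doubling and badly fits $d$-planes, $\cF$ is a multiresolution family for $E$, and $C$ depends only on the data.

\begin{theorem}\label{thm:main}
If $\X$ is $q$-convex, then a single field $\tau$ satisfies \eqref{eq:weak} for all $\eps\in(0,\frac12)$, with
\[
C(\eps)=C\eps^{-q}\exp\big(C\sqrt{\log(1/\eps)}\big).
\]
Consequently, for every $p>q$ and every rectifiable curve $\Gamma$,
\begin{equation}\label{eq:strong}
\sum_{B\in\cF(\Gamma)}\theta^\tau_\Gamma(AB)^p\diam B\le C_p\,\ell(\Gamma).
\end{equation}
With $\beta^\tau_\Gamma$ in place of $\theta^\tau_\Gamma$, the sum may be taken over all $B\in\cF$ that meet $\Gamma$.
\end{theorem}

In Hilbert space the admissible exponents are therefore exactly $p>2$. The next two results concern the critical exponent.

\begin{theorem}\label{thm:fixed}
If $\X$ is $q$-convex, then for each $\eps\in(0,\frac12)$ there is a field satisfying \eqref{eq:weak} with $C(\eps)=C\eps^{-q}\log(1/\eps)$.
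\end{theorem}

\begin{theorem}\label{thm:lines}
Let $\X$ be a Hilbert space, $d=2$, and $\varphi(t)=t^2/\log(2+1/t)$. There is a field $\tau$ such that every rectifiable curve $\Gamma$ satisfies
\[
\sum_{B\in\cF(\Gamma)}\varphi\big(\theta^\tau_\Gamma(AB)\big)\diam B\le C\ell(\Gamma).
\]
\end{theorem}

In Hilbert space, neither logarithm can be improved:

\begin{theorem}\label{thm:example}
Given $d\ge2$ and $A\ge1$, there are $c,\eps_0>0$ such that the following holds for all small $\eps>0$. Some compact $E\subset\R^d$ badly fits $d$-planes with constant $\eps_0$ and contains, for each $\cF$ and each field $\tau$, a rectifiable curve $\Gamma$ with
\[
\sum_{B\in\cF(\Gamma):\ \beta^\tau_\Gamma(AB)\ge c\eps}\diam B\ge c\,\eps^{-2}\log(1/\eps)\,\ell(\Gamma)>0.
\]
\end{theorem}

Finally, the assumption on the ambient space is necessary.

\begin{theorem}\label{thm:banach}
The statement of Theorem \ref{thm:DES} holds in $\X$ if and only if $\X$ is superreflexive. In that case, consider the exponents $p$ for which \eqref{eq:strong} can always be achieved with a constant depending only on $p$ and the data. Their infimum equals $\inf\{q:\X\text{ is $q$-convex}\}$.
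\end{theorem}

\subsection{Related results and an open question}
Several ideas below are due to \cite{DES}. These are giving priority to directions that have fitted $E$ over many scales, enlarging a tangent object at density points of a curve, using the shadows that holes of $E$ cast on a curve, and combining line fields of different accuracies. Theorem \ref{thm:example} is a quantitative, higher-dimensional version of their diamond example. The main change is that we do not select a flag of subspaces. We instead define a class of vectors, with no reference to $\eps$, any $d$ of which are nearly dependent.

The entropy estimate in Section \ref{sec:fixed} is modeled on Guth's multiscale proof of the multilinear Kakeya inequality for Lipschitz curves \cite{Guth}, which was applied to Alberti representations in \cite{BKO}. The random partitions used there follow \cite{CKR,FRT}. For recent work on the neighboring subjects of Alberti representations and pointwise fields, see \cite{Merlo,Takac}.

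Our results leave one endpoint statement open.

\begin{question}
Does Theorem \ref{thm:lines} hold for $d\ge3$? Can one at least attain the constant of Theorem \ref{thm:fixed} with a field independent of $\eps$?
\end{question}

\subsection{Outline of the paper}
After the preliminaries of Section \ref{sec:prelim}, Section \ref{sec:graphs} reduces the problem to Lipschitz graphs. Section \ref{sec:stable} introduces stable vectors, our main tool. Theorems \ref{thm:main}, \ref{thm:fixed} and \ref{thm:lines} are proved in Sections \ref{sec:main}, \ref{sec:fixed} and \ref{sec:lines}. Section \ref{sec:examples} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Constants $C$ and implied constants depend only on the data, unless we say otherwise. Logarithms have base $2$. A half-open dyadic interval $I\subset\R$ of length $|I|=r_j$ has \emph{level} $j(I)=j$.

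In Sections \ref{sec:prelim}--\ref{sec:fixed} we assume that the norm itself satisfies \eqref{eq:convex}. This loses nothing. After a change of norm, each old ball $AB$ lies in a ball of comparable radius from a new multiresolution family. This assignment is bounded-to-one by doubling, and we use it to pull the field back. The balls with $\diam B\approx\diam\Gamma$ contribute only $O(\ell(\Gamma))$.

By doubling, there is $a\ge1$ such that an $r$-separated subset of $E$ in a ball of radius $\rho r$, $\rho\ge2$, has at most $\rho^a$ points. Fix a maximal $1$-separated subset $Z(y,j,\rho)$ of $r_j^{-1}(E-y)\cap B(0,\rho)$. It has at most $\rho^a$ points, and
\begin{equation}\label{eq:net}
|z|+c<\rho,\quad \dist(y+r_jz,E)\le cr_j\quad\Longrightarrow\quad\dist(z,Z(y,j,\rho))\le c+1.
\end{equation}

We count the scales at which a displacement $z$ leads away from $E$ by
\[
N_c(y,z;b,J)=\#\{j\in\Z: b<j\le J,\ \dist(y+r_jz,E)>cr_j\}.
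\]
The triangle inequality gives a rule that we use constantly:
\begin{equation}\label{eq:perturb}
N_{c+c'+c''}(y',z';b,J)\le N_c(y,z;b,J)\quad\text{if }|y-y'|\le c'r_J,\ |z-z'|\le c''.
\end{equation}

We also need the usual \emph{porosity estimate}. Let $H$ lie in a normed space of dimension $n\le d$. Suppose that each ball with radius in $[r,r']$ contains a ball, $c$ times as large, that misses $H$. Then the part of $H$ in a ball of radius $r'$ is covered by $C(r'/r)^{n-\eta}$ balls of radius $r$, where $C$ and $\eta\in(0,1)$ depend only on $c$ and $d$. To see this, subdivide repeatedly into a fixed large number of cubes, and discard one at each step.

\subsection{Independent vectors}
Call $w_1,\dots,w_d$ \emph{$R$-independent} if $|\sum s_iw_i|\ge R\max|s_i|$ for all real $s_i$. In that case the sums with all $|s_i|\le1$ cover the ball of radius $R$ in the span.

\begin{lemma}\label{lem:linear}
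If $W\subseteq\X$ contains no $R$-independent $d$-tuple, then $W$ lies within distance $dR$ of a $(d-1)$-dimensional subspace.
\end{lemma}
\begin{proof}
Let $\vol(w_1,\dots,w_n)$ be the supremum of $|\det(f_i(w_l))|$ over functionals $f_i$ of norm at most one. If $D$ is the distance from $w_d$ to the span of $w_1,\dots,w_{d-1}$, then the Hahn--Banach theorem and expansion along the last column give
\[
D\vol(w_1,\dots,w_{d-1})\le\vol(w_1,\dots,w_d)\le dD\vol(w_1,\dots,w_{d-1}).
\]
Suppose first that $W$ is finite. We may assume that it spans at least $d$ dimensions. Choose $w_1,\dots,w_{d-1}\in W$ of maximal volume, and take any $w_d\in W$ with $D>0$. By the display, each of the $d$ vectors is at distance at least $D/d$ from the span of the others. They are thus $(D/d)$-independent, so $D<dR$.

In general, apply this to each finite subset of $W$ and take an Auerbach basis of the resulting subspace. The coefficients needed to approximate $w$ are at most $|w|+dR$. Since $\X$ is reflexive, we may pass to weak limits of the bases, and limits of the coefficients, along a cofinal ultrafilter on the finite subsets. Weak lower semicontinuity of the norm finishes the proof.
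\end{proof}

\section{From rectifiable curves to Lipschitz graphs}\label{sec:graphs}

We use only the necessary half of the Traveling Salesman Theorem. It is due to Jones, Okikiolu and Schul \cite{Jones,Okikiolu,Schul} in Hilbert spaces, and to Badger and McCurdy \cite{BM1,BM2} in the following form.

\begin{theorem}\label{thm:tst}
Assume \eqref{eq:convex}. If $\mathcal G$ is a multiresolution family for a rectifiable curve $\Gamma$, built from nested nets, and $\lambda\ge1$, then $\sum_{B\in\mathcal G}\beta_\Gamma(\lambda B)^q\diam B\lesssim_\lambda\ell(\Gamma)$.
\end{theorem}

Each $B\in\cF(\Gamma)$ lies in a ball of $\mathcal G$ of comparable size, and by doubling this assignment is bounded-to-one. Hence
\begin{equation}\label{eq:tst}
\sum_{B\in\cF(\Gamma)}\beta_\Gamma(\lambda B)^q\diam B\lesssim_\lambda\ell(\Gamma).
\end{equation}

\begin{definition}
Let $|v|=1$ and let $k\ge1$ be an integer. A \emph{$(v,k)$-graph} is a $1$-Lipschitz map $g\colon\R\to\X$ such that $t\mapsto g(t)-tv$ is $2^{-k}$-Lipschitz. A point $x\in E$ is \emph{near} a dyadic interval $Q$ if $\dist(x,g(Q))\le|Q|$.
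\end{definition}

If $x$ is near $Q$, then it is near every ancestor of $Q$, and $|x-g(t)|\le2|Q|$ for all $t\in Q$.

We will construct $(d-1)$-dimensional subspaces $\sigma(x,j)$ for $x\in E$ and $j\in\Z$, and always define the field by
\begin{equation}\label{eq:field}
\tau(B(x,2r_j))=\sigma(x,j-3).
\end{equation}

\begin{proposition}\label{prop:reduce}
Let $k,R,M\ge1$. Suppose that, for every $(v,k)$-graph and every dyadic $I_0$, the dyadic $Q\subseteq I_0$ that have a near point $x$ with $\dist(2^kv,\sigma(x,j(Q)))>R$ have total length at most $M|I_0|$. Then \eqref{eq:weak} holds for $\eps=CR2^{-k}$, with $C(\eps)\lesssim2^{qk}M$.
\end{proposition}

Here and below, \emph{total length} means the sum of the lengths.

To prove this, fix $\Gamma$. It is the image of a path of length at most $2\ell(\Gamma)$ \cite[Theorem 4.4]{AO}. Extending this path at both ends, we get a path $\gamma$ onto $\Gamma$, of length at most $6\ell(\Gamma)$, whose endpoints are $\diam\Gamma$ apart. For a parameter interval $e=[s,t]$ put $\Delta_e=\gamma(t)-\gamma(s)$ and $v_e=\Delta_e/|\Delta_e|$.

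Let $r_{j_0}\le\diam\Gamma<2r_{j_0}$. Partition the domain of $\gamma$ into as many intervals as possible subject to $|\Delta_e|\ge r_{j_0}$. These are the \emph{edges} of level $j_0$. Partition each edge of level $j-1$ in the same way, subject to $|\Delta_e|\ge r_j$, to get its \emph{children}, of level $j$. By maximality, if $e$ has level $j$, each point of $\gamma(e)$ is at distance less than $r_j$ from one of the two endpoints. Since $\gamma(e)$ is connected,
\[
r_j\le|\Delta_e|<2r_j,\qquad\diam\gamma(e)\le4r_j.
\]
We discard all edges and balls beyond some last level. No estimate will depend on that level, so it can be sent to infinity at the end.

A \emph{tree} $S$ is obtained from a top edge $e_S$, of level $j_S$, by repeatedly adding all the children of an edge already present. Write $v_S=v_{e_S}$, and let $f_S$ be a functional of norm one with $f_S(v_S)=1$.

\begin{lemma}\label{lem:trees}
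For each $k\ge1$, the edges can be partitioned into trees so that $|v_e-v_S|\le2^{-k}$ for $e\in S$, and $\sum_Sr_{j_S}\lesssim2^{qk}\ell(\Gamma)$.
\end{lemma}
\begin{proof}
The edges of level $j_0$ are tops. If all children $e'$ of an edge $e\in S$ have $|v_{e'}-v_S|\le2^{-k}$, add them to $S$. Otherwise make each of them a new top.

Let $\partial S$ consist of the new tops created by $S$ and the edges of $S$ of the last level. These partition $e_S$. Put $x(e)=|\Delta_e|-f_S(\Delta_e)$. By \eqref{eq:convex}, $x(e)\ge2\kappa|v_e-v_S|^q|\Delta_e|$. If the children $e'$ of $e$ become tops, one of them therefore has $x(e')\gtrsim2^{-qk}|\Delta_e|$, and so
\[
\sum_{e'}|\Delta_{e'}|=f_S(\Delta_e)+\sum_{e'}x(e')\lesssim2^{qk}\sum_{e'}x(e').
\]
Finally, $\sum_{e\in\partial S}x(e)=\sum_{e\in\partial S}|\Delta_e|-|\Delta_{e_S}|$. The sum of this over $S$ telescopes and is at most the length of $\gamma$.
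\end{proof}

The chords of the leaves of $S$ form a polygon. Since $f_S(\Delta_e)\ge|\Delta_e|/2$ on $S$, its length is less than $4r_{j_S}$. Parametrize it by arc length starting at $0$, and extend it by two rays parallel to $v_S$. The result is a $(v_S,k)$-graph $g_S$. Put $I_S=[0,8r_{j_S})$.

For $B=B(x,2r_j)\in\cF(\Gamma)$, choose an edge $e(B)$ of level $j$ whose arc meets $B$, and let $S$ be its tree. The edge $e(B)$ corresponds to a subinterval $I(B)$ of $I_S$ of length at least $r_j$, and
\[
g_S(I(B))\subseteq\operatorname{conv}\gamma(e(B))\subseteq B(x,6r_j).
\]
In particular, $x$ is near every dyadic interval of level $j-3$ that meets $I(B)$. By doubling, each edge, and each such dyadic interval, comes from boundedly many $B$.

\begin{lemma}\label{lem:compare}
There are $\lambda=\lambda(A)$ and a subfamily of $\cF(\Gamma)$ with diameter sum $O(\ell(\Gamma))$, outside of which the following holds. If $B=B(x,2r_j)$, and $p,p'\in\operatorname{conv}\gamma(e(B))$ satisfy $|p-p'|\ge r_j/4$, then
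\[
\theta^\tau_\Gamma(AB)\lesssim\beta_\Gamma(\lambda B)+\dist\Big(\frac{p-p'}{|p-p'|},\tau(B)\Big).
\]
\end{lemma}
\begin{proof}
Use the trees for $k=1$, and put $n=\lceil4A\rceil+12$ and $\lambda=10n$. Call $e\in S$ \emph{interior} if $S$ also contains $n$ consecutive edges of the same level on each side of $e$. A maximal run of consecutive level-$j$ edges of $S$ contains at most $2n$ non-interior edges. It starts at an endpoint of $e_S$ or of a leaf of level less than $j$. Summing geometric series, the non-interior edges of $S$ have $\sum|\Delta_e|\lesssim r_{j_S}$. We may therefore discard the balls for which $e(B)$ is not interior.

Let $\delta$ be the right side of the desired inequality. As $\theta^\tau_\Gamma\le2$, we may assume that $\delta$ is small. The convex hull of $\Gamma\cap\lambda B$ lies within $C\beta_\Gamma(\lambda B)r_j$ of the line through $p$ and $p'$. It therefore lies within $C\delta r_j$ of a line $L=p+\R u$, where $u\in\tau(B)$ is a unit vector. Since $f_S(\Delta_{e(B)})\ge r_j/2$, we have $|f_S(u)|\gtrsim1$.

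The $2n+1$ consecutive arcs around $e(B)$ lie in $\lambda B$, and on their union $f_S(\cdot-x)$ takes every value in $[-2Ar_j,2Ar_j]$. Given $y\in L\cap AB$, we can thus find $y'\in\Gamma\cap\lambda B$ with $f_S(y')=f_S(y)$. Since $\dist(y',L)\lesssim\delta r_j$ and $|f_S(u)|\gtrsim1$, we get $|y-y'|\lesssim\delta r_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Take the trees for the given $k$. If $B$ was not discarded and $e(B)\in S$, then Lemma \ref{lem:compare}, applied to the endpoints of $e(B)$, gives
\[
\theta^\tau_\Gamma(AB)\lesssim\beta_\Gamma(\lambda B)+2^{-k}+\dist(v_S,\tau(B)).
\]
The balls with $\beta_\Gamma(\lambda B)>2^{-k}$ are controlled by \eqref{eq:tst}. By the hypothesis for $g_S$ and $I_S$, those with $\dist(v_S,\tau(B))>R2^{-k}$ have diameter sum $O(M\sum_S|I_S|)$. Now use Lemma \ref{lem:trees}.
\end{proof}

\section{Stable vectors}\label{sec:stable}

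The idea of this section is as follows. Suppose that a displacement $z$ rarely leads away from $E$, as seen from a typical point of a graph. Then the same is true of $z$ plus a displacement along the graph. Repeating this with $d$ graphs in independent directions would make $E$ fit a $d$-plane. The difficulty is that the graphs begin at unrelated scales and have unrelated accuracies. We handle the first issue by giving each graph several starting scales. We handle the second by letting the permitted number of failures depend only on $|z|$.

\subsection{Three lemmas about a graph}
Fix a $(v,k)$-graph $g$, a dyadic interval $I$ of level $b$, and $c\ge10$. Constants in this subsection may depend on $c$. Put $h(z)=\log(4+|z|)\ge2$.

\begin{lemma}\label{lem:shift}
Let $z\in\X$, $\lambda\ge1$, and $n\in\Z$ with $|n|\le2^k$. For $t\in I$ outside a set of measure at most $2^{-\lambda}|I|$, and for all $J\ge b$,
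\[
N_{c+2}(g(t),z+nv;b,J)\le4N_c(g(t),z;b,J)+Ck(k+\lambda).
\]
\end{lemma}
\begin{proof}
Let $m=k+2$. We use the one-third trick, with the dyadic grid and its translate by $r_{b-m}/3$. At any level $i\ge b-m$, endpoints from different grids are at least $r_i/3$ apart. For $j>b$ we have $|n|r_j\le r_{j-m}/4$. So, in at least one grid, $t$ and $t+nr_j$ lie in the same interval of level $j-m$.

Fix a grid. Let $X_j$ be the indicator of the union of the level-$j$ intervals throughout which $\dist(g(\cdot)+r_jz,E)>cr_j$. Let $Y_j(t)=X_j(t+nr_j)$ if $t$ and $t+nr_j$ lie in the same interval of level $j-m$, and $Y_j(t)=0$ otherwise. If $X_j(t)=1$, then $j$ is counted on the right side of the lemma. If $j$ is counted on the left side, then $Y_j(t)=1$ in at least one grid, because $|g(t+nr_j)-g(t)-nr_jv|\le r_j$.

Both $X_j$ and $Y_j$ are constant on intervals of level $j$. On each interval of level $j-m$, the mean of $Y_j$ is at most that of $X_j$. As $j>b$ runs through a residue class modulo $m$, the partial products
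\[
\prod\Big(1+\frac{Y_j-X_j}2\Big)\ \ge\ 2^{\frac12\sum Y_j-\sum X_j}
\]
therefore form a nonnegative supermartingale on each interval of level $b-m$. By the maximal inequality, all partial sums satisfy $\sum Y_j\le2\sum X_j+2\lambda'$ outside a fraction $2^{-\lambda'}$ of that interval. Two such intervals cover $I$. Adding over the $m$ classes and the two grids, we get an exceptional set of measure at most $4m2^{m-\lambda'}|I|$. Take $\lambda'=\lambda+3m$.
\end{proof}

Doubling allows us to treat all displacements at once.

\begin{lemma}\label{lem:transport}
For $t\in I$ outside a set of measure at most $2^{-k^2}|I|$, the following holds for all $z\in\X$, $|s|\le2^k$ and $J\ge b$:
\[
N_{4c}(g(t),z+sv;b,J)\le Ck\big(N_c(g(t),z;b,J)+h(z)+k^2\big).
\]
\end{lemma}
\begin{proof}
Consider integers $i,m\ge1$, a dyadic $I'\subset I$ of level $b+i$ with left endpoint $t'$, a vector $z'\in Z(g(t'),b+i,2^m+c+1)$, and an integer $|n|\le2^k$. Apply Lemma \ref{lem:shift} to $I',z',n$, with threshold $2c+2$ and $\lambda=C(i+m+k^2)$. For $C$ large, the union of all these exceptional sets has measure at most
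\[
\sum_{i,m}(2^m+c+1)^a\,2^{k+2}\,2^{-C(i+m+k^2)}|I|\le2^{-k^2}|I|.
\]

Take $t$ outside the union, and let $N=N_c(g(t),z;b,J)$. There is nothing to prove if $N=J-b$. Otherwise let $b+i\le J$ be the first scale not counted in $N$, so that $i\le N+1$. Take $m=\lceil h(z)\rceil$ and $I'\ni t$. By \eqref{eq:net}, one of our vectors $z'$ has $|z-z'|\le c+2$. Choose $n$ with $|n-s|\le1$. Then \eqref{eq:perturb} gives
\begin{align*}
N_{3c+7}(g(t),z+sv;b,J)&\le i+N_{2c+4}(g(t),z'+nv;b+i,J)\\
&\le i+4N+Ck(i+m+k^2).\qedhere
\end{align*}
\end{proof}

The last lemma locates the scales at which a short vector with few failures can fail.

\begin{lemma}\label{lem:marks}
Let $P\ge1$ be an integer and $\rho\ge2$. Let $\cM$ consist of $I$ and all dyadic $I'\subsetneq I$ for which there are $t\in I'$ and $|u|\le\rho$ with
\[
N_c(g(t),u;b,j)\le P,\qquad\dist(g(t)+r_ju,E)>4cr_j,\qquad\text{where }j=j(I').
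\]
Then $\cM$ has total length at most $CP^2\rho^a|I|$.
\end{lemma}
\begin{proof}
We bound the number of members containing a given point $t_0$. At most $P+1$ have level at most $b+P$. Any other, of level $j$, provides a vector $u_j$ with
\[
N_{c+1}(g(t_0),u_j;b,j)\le P,\qquad\dist(g(t_0)+r_ju_j,E)>(4c-1)r_j.
\]
Some $i\in(b,b+P+1]$ is not counted in the first expression. So $u_j$ is within $c+2$ of a point of one of the corresponding $P+1$ sets $Z(g(t_0),i,\rho+c+2)$. Suppose that the levels $j_1<\dots<j_n$ use the same point. Their vectors differ by at most $2c+4$, so all these levels are counted in $N_{c+1}(g(t_0),u_{j_n};b,j_n)$. Hence $n\le P$.
\end{proof}

\subsection{Stability}
For $0\le l\le d$, put $c_l=100^{l+1}$. Integers $1=\alpha_0<\dots<\alpha_d$, depending only on $d$ and $a$, will be fixed in the proof of Proposition \ref{prop:stable}. At a point $x\in E$ and on a range of scales $(b,J]$, call a vector $z$
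\begin{itemize}
\item \emph{$l$-good} if $N_{c_l}(x,z;b,J)\le h(z)^{\alpha_l}$;
\item \emph{$l$-clear} if $|z|\le l2^k$ and $N_{c_l}(x,z;b,J)=0$.
\end{itemize}
Only the second notion involves $k$. It will be needed in Section \ref{sec:fixed}.

\begin{definition}
A vector $w$ is \emph{stable} at $x$ on $(b,J]$ if there are integers $b_0\le\dots\le b_d\le b$ such that, for $1\le l\le d$, $z\in\X$ and $|s|\le1$,
\begin{equation}\label{eq:stable}
z\text{ is $(l-1)$-good on }(b_{l-1},J]\ \Longrightarrow\ z+sw\text{ is $l$-good on }(b_l,J].
\end{equation}
It is \emph{$k$-stable} if this holds with ``clear'' in place of ``good''.
\end{definition}

\begin{lemma}\label{lem:sums}
If $n\le d$ vectors $w_i$ are stable at $x$ on $(b,J]$, and $|s_i|\le1$, then $\sum s_iw_i$ is $n$-good on $(b,J]$. If they are $k$-stable, then the sum is $n$-clear.
\end{lemma}
\begin{proof}
Number the vectors, starting with the last, so that $w_l$ has the largest value of $b_{l-1}$ among $w_1,\dots,w_l$. We show by induction that $z_l=\sum_{i\le l}s_iw_i$ is $l$-good on $(b_l(w_l),J]$. The vector $z_0=0$ is $0$-good on every range, since $x\in E$. For $l\ge2$ we have $b_{l-1}(w_{l-1})\le b_{l-1}(w_l)$. So in all cases $z_{l-1}$ is $(l-1)$-good on $(b_{l-1}(w_l),J]$, and \eqref{eq:stable} for $w_l$ applies. The proof for clear vectors is identical.
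\end{proof}

\begin{proposition}\label{prop:stable}
Let $k$ be large in terms of the data, $g$ a $(v,k)$-graph, and $I_0$ a dyadic interval. There is a family $\cA\ni I_0$ of dyadic subintervals of $I_0$, of total length at most $2^{C\sqrt k}|I_0|$, with the following property. If $x$ is near a dyadic $Q\subseteq I_0$, and $I$ is the smallest member of $\cA$ containing $Q$, then $w=2^kv$ is stable at $x$ on $(j(I),j(Q)]$.

The same holds for $k$-stability, with total length at most $2^{Ck}|I_0|$.
\end{proposition}
\begin{proof}
We first arrange a single implication in \eqref{eq:stable}. Let $M=2^{C\sqrt k}$ for the first statement and $M=2^{Ck}$ for the second.

\begin{claim}\label{claim:step}
For each dyadic $I$ and $1\le l\le d$, there are a set $\Omega_l(I)\subset I$ of measure at most $2^{-k^2}|I|$, and a family $\cM_l(I)\ni I$ of dyadic subintervals of total length at most $M|I|$, as follows. Suppose that $Q\subseteq I$, $Q\not\subseteq\Omega_l(I)$, and $x$ is near $Q$. Let $I'$ be the smallest member of $\cM_l(I)$ containing $Q$. Then \eqref{eq:stable} holds with $b_{l-1}=j(I)$, $b_l=j(I')$ and $J=j(Q)$.
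\end{claim}
\begin{proof}
Put $b=j(I)$ and $c=c_{l-1}+2$, so that $16c+2\le c_l$. Let $\Omega_l(I)$ be the exceptional set of Lemma \ref{lem:transport}, and choose $t\in Q\setminus\Omega_l(I)$. Let $z$ be $(l-1)$-good at $x$ on $(b,J]$, and put $u=z+sw$. Since $h(z)\le h(u)+k$, that lemma and \eqref{eq:perturb} give
\begin{equation}\label{eq:count}
N_{4c}(g(t),u;b,J)\le Ck\big(h(z)^{\alpha_{l-1}}+h(z)+k^2\big)\le(h(u)+k)^{\alpha}.
\end{equation}
Here $\alpha\ge\alpha_{l-1}$ is an integer depending only on $\alpha_{l-1}$, $d$ and $a$. Define $\alpha_l=3\alpha$. Let $\cM_l(I)$ be the family of Lemma \ref{lem:marks}, with $4c$ in place of $c$, $P=(2k)^\alpha$ and $\rho=2^{\sqrt k}$.

If $h(u)\ge\sqrt k$, then $h(u)+k\le h(u)^3$. So $u$ is $l$-good at $x$ by \eqref{eq:count}. If $h(u)<\sqrt k$, then $|u|\le\rho$ and the count in \eqref{eq:count} is at most $P$. The minimality of $I'$ then forces $N_{16c}(g(t),u;j(I'),J)=0$, and hence $N_{c_l}(x,u;j(I'),J)=0$.

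If $z$ is instead $(l-1)$-clear, then $|u|\le l2^k$ and $N_{4c}(g(t),u;b,J)\le Ck^3$. The last argument applies with $P=\lceil Ck^3\rceil$ and $\rho=d2^k$.
\end{proof}

Set $\cA_0=\{I_0\}$ and $\cA_l=\bigcup_{I\in\cA_{l-1}}\cM_l(I)$. The family $\cA_l$ has total length at most $M^l|I_0|$. Let $\Omega$ be the union of the sets $\Omega_l(I)$ over $1\le l\le d$ and $I\in\cA_{l-1}$. For large $k$,
\[
|\Omega|\le dM^d2^{-k^2}|I_0|\le|I_0|/2.
\]
If $Q\not\subseteq\Omega$, define $I_l$ inductively as the smallest member of $\cM_l(I_{l-1})$ containing $Q$. By Claim \ref{claim:step}, $w$ is stable (or $k$-stable) on $(j(I_d),j(Q)]$, with $b_l=j(I_l)$. Also $I_d\in\cA_d$.

Every other $Q$ lies in a maximal dyadic interval contained in $\Omega$. Repeat the construction in each of these intervals, and continue in this way. Each $Q$ is treated after finitely many rounds. Let $\cA$ be the union of all the resulting families $\cA_d$. Its total length is at most $2M^d|I_0|$. It has the required property because stability on $(b,J]$ persists when $b$ increases.
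\end{proof}

\section{A field independent of \texorpdfstring{$\eps$}{epsilon}: proof of Theorem \ref{thm:main}}\label{sec:main}

Put $R=(c_d+1)/\eps_0$, and fix an integer $T>(2R+1)^d\big(\log(4+R)\big)^{\alpha_d}$. Let $W(x,J)$ be the set of all vectors that are stable at $x$ on $(J-T,J]$.

\begin{claim}
The set $W(x,J)$ contains no $R$-independent $d$-tuple.
\end{claim}
\begin{proof}
Suppose that it does, and let $V$ be the span of the tuple. By Lemma \ref{lem:sums}, every vector in $V\cap B(0,R)$ is $d$-good on $(J-T,J]$. This ball has a $1$-net with at most $(2R+1)^d$ points. By the choice of $T$, some $j\in(J-T,J]$ is counted for none of them. Then $\dist(x+r_jz,E)\le\eps_0Rr_j$ for all $z\in V\cap B(0,R)$. This is impossible, as $E$ badly fits $d$-planes.
\end{proof}

By Lemma \ref{lem:linear}, $W(x,J)$ lies within $dR$ of a $(d-1)$-dimensional subspace $\sigma(x,J)$. Define $\tau$ by \eqref{eq:field}. No accuracy parameter has entered this definition.

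Now take a $(v,k)$-graph with $k$ large, a dyadic $I_0$, and the first family $\cA$ of Proposition \ref{prop:stable}. Suppose that $x$ is near $Q\subseteq I_0$ and $2^kv\notin W(x,j(Q))$. Then $Q$ lies fewer than $T$ generations below a member of $\cA$. Such intervals have total length at most $T2^{C\sqrt k}|I_0|$. Proposition \ref{prop:reduce} gives \eqref{eq:weak} for $\eps=C2^{-k}$, with $C(\eps)\lesssim2^{qk+C\sqrt k}$. The left side of \eqref{eq:weak} is monotone in $\eps$, so the first assertion follows.

Since $\theta^\tau_\Gamma\le2$ and $\sum_k2^{(q-p)k+C\sqrt k}<\infty$ for $p>q$, we obtain \eqref{eq:strong}. Finally, boundedly many balls of each radius larger than $\frac12\diam\Gamma$ meet $\Gamma$, and they satisfy $\beta^\tau_\Gamma(AB)\le\diam\Gamma/\diam B$. Their contribution is $O(\diam\Gamma)$. \qed

\section{The optimal constant: proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

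We must now reduce the factor $M$ in Proposition \ref{prop:reduce} to $O(k)$. We use $k$-stability wherever it is available. It can be interrupted $2^{Ck}$ times, so after each interruption we need a substitute that fails with exponentially small probability. The following decomposition provides one. Put $c_*=c_d+5d$.

\subsection{A decomposition lemma}

\begin{lemma}\label{lem:color}
There are $R\ge16c_*/\eps_0$ and $\nu>0$, depending only on the data, such that the following holds when $k$ and $T/k$ are sufficiently large. Let $y\in\X$, $b\in\Z$ and $0\le n<d$. Let $w_1,\dots,w_d$ be $R$-independent, with norms at most $2^{k+1}$. Let $F$ be the set of $x\in E\cap B(y,r_b)$ such that
\[
N_{c_*}\Big(x,\sum_{i\le n}s_iw_i;b,b+T\Big)=0\quad\text{whenever all }|s_i|\le1.
\]
Then $F=F_{n+1}\cup\dots\cup F_d$, where
\[
|\{t\in\R:\dist(g(t),F_i)\le2r_{b+T}\}|\le d\,2^{-\nu T}r_b
\]
for every $(v,k)$-graph $g$ with $|2^kv-w_i|\le5$.
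\end{lemma}
\begin{proof}
Normalize so that $y=0$ and $b=0$, and put $d'=d-n$. We will choose, in this order, $\nu$, a large integer $m$, a small $\delta$ with $1/\delta\in\Z$, the constant $R$, and the lower bounds for $k$ and $T/k$. In this proof, $C$ is independent of all these choices.

\emph{Step 1: duality.} Let $F'$ be a maximal $r_T$-separated subset of $F$, so $\#F'\le2^{aT}$. For $i>n$, let $\mathcal G_i$ be the class of graphs in the statement. If it is empty we take $F_i=F$, so assume that it is not. For $x\in F'$ put
\[
m_g(x)=|\{t:|g(t)-x|\le3r_T\}|\le12r_T.
\]
It suffices to prove that
\begin{equation}\label{eq:dual}
\sum_{x\in F'}\min_{i>n}\mu_i(x)\le2^{-\nu T}
\end{equation}
whenever each $\mu_i$ is a finite convex combination $\sum_gp_{i,g}m_g$ with $g\in\mathcal G_i$. Indeed, the minimax theorem then gives weights $\lambda_i(x)\ge0$, with $\sum_i\lambda_i(x)=1$, such that $\sum_{i,x}\lambda_i(x)\mu_i(x)\le2^{-\nu T}$ for all choices of the $\mu_i$. Give each $x\in F'$ an index with $\lambda_i(x)\ge1/d$, and each point of $F$ the index of a nearest point of $F'$.

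Suppose that \eqref{eq:dual} fails. Let $\xi$ be a random point of $F'$ whose law $\mu$ is proportional to $\min_i\mu_i$. Given $\xi=x$, let $G_i$ equal $g$ with probability $p_{i,g}m_g(x)/\mu_i(x)$. Then $\xi$ lies within $3r_T$ of the image of $G_i$, and
\[
\mathbb P(\xi=x,\ G_i=g)\le12\cdot2^{-(1-\nu)T}p_{i,g}.
\]
Write $H$ for Shannon entropy. Since the relative entropy of the law of $G_i$ with respect to $(p_{i,g})_g$ is nonnegative,
\begin{equation}\label{eq:entropy}
H(\xi\mid G_i)\ge(1-\nu)T-4.
\end{equation}

\emph{Step 2: coordinates.} Put $e_i=w_i/R$. Let $V$ be the span of all the $e_i$, and $V_0$ the span of those with $i\le n$. Take a projection $\pi x=\sum f_i(x)e_i$ onto $V$ of norm at most $d$. By independence, $|f_i(x)|\le|x|$ on $V$. Let $\phi(x)$ be the class of $\pi x$ in the normed space $V/V_0$, and define a seminorm by
\[
\|x\|_*=|x-\pi x|+\sum_{i\le n}|f_i(x)|\le C|x|.
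\]
If $x,x'$ lie within $3r_T$ of a graph in $\mathcal G_i$, then $|x-x'-se_i|\le6|s|/R+6r_T$ for some $s\in\R$. For $R\ge12d$ this gives $|s|\le2|f_i(x-x')|+Cr_T$. Hence
\begin{gather}
\|x-x'\|_*+\sum_{i'>n,\ i'\ne i}|f_{i'}(x-x')|\le\frac CR|f_i(x-x')|+Cr_T,\label{eq:flat}\\
|x-x'|\le C2^k\big(|f_i(x-x')|+r_T\big).\label{eq:long}
\end{gather}

\begin{claim}\label{claim:porous}
Let $p\in\X$ and $\rho\ge Rr_T$. Every ball in $V/V_0$ of radius $r\in[16\rho/\eps_0,1]$ contains an open ball of radius $\eps_0r/8$ that misses $\{\phi(x):x\in F,\ \|x-p\|_*\le2\rho\}$.
\end{claim}
\begin{proof}
Adding multiples of $e_{n+1},\dots,e_d$ to $p$ does not change the set, so we may assume that the center is $\phi(p)$. Choose $\zeta\in V$ with $|\zeta|\le r/2$ and $\dist(p+\zeta,E)>\eps_0r/2$. Suppose that $x\in F$ satisfies $\|x-p\|_*\le2\rho$ and $|\phi(p+\zeta-x)|<\eps_0r/8$. Write $\pi(p+\zeta-x)=u+\zeta'$, with $u\in V_0$ and $|\zeta'|<\eps_0r/8$.

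For $i\le n$ we have $|f_i(u)|\le2\rho+r/2+r/8\le r$. Choose $j\in(0,T]$ with $r/R\le r_j<2r/R$. The definition of $F$ gives $\dist(x+u,E)\le c_*r_j\le\eps_0r/8$. But $|p+\zeta-x-u|\le2\rho+|\zeta'|\le\eps_0r/4$, which contradicts the choice of $\zeta$.
\end{proof}

\emph{Step 3: partitions.} Let $L=\lfloor(T-k)/m\rfloor$ and $\rho_l=2^{-lm}$, so that $2^kr_T\le\rho_L\le2^{k+m}r_T$. For $1\le l\le L$ we construct functions $U_l$ on the support of $\mu$, with values in $\X\cup\{*\}$, such that:
\begin{enumerate}[(i)]
\item if $U_l(x)\ne*$, then $\|x-U_l(x)\|_*\le2\rho_l$;
\item if $\|x-x'\|_*\le\delta\rho_l$ and neither value is $*$, then $U_l(x)=U_l(x')$;
\item $\sum_l\mathbb P(U_l(\xi)=*)\le a\delta T$.
\end{enumerate}
Choose $s$ uniformly from $\{1,1+\delta,\dots,2-\delta\}$, and sample an infinite sequence of independent points with law $\mu$. Let $p$ be the first of them with $\|x-p\|_*\le(s+\delta)\rho_l$. Put $U_l(x)=p$ if $\|x-p\|_*\le s\rho_l$, and $U_l(x)=*$ otherwise. Then (i) is clear. In (ii), the point chosen for either of $x,x'$ is eligible for the other, so the two choices agree.

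Write $B_*$ for balls of the seminorm. For given $x$ and $s$, the probability that $U_l(x)=*$ is
\[
1-\frac{\mu(B_*(x,s\rho_l))}{\mu(B_*(x,(s+\delta)\rho_l))}\le\ln\frac{\mu(B_*(x,(s+\delta)\rho_l))}{\mu(B_*(x,s\rho_l))}.
\]
Averaging in $s$ and summing in $l$ gives at most $\delta\ln(1/\mu(x))$, whose $\mu$-mean is at most $a\delta T$. We fix a realization satisfying (iii), and write $U_l$ for $U_l(\xi)$.

\emph{Step 4: comparison of entropies.} Put $Y^i_l=\lfloor f_i(\xi)/\rho_l\rfloor$, $Y_l=(Y^i_l)_{i>n}$ and $\mathbf U_l=(U_1,\dots,U_l)$. Note that $Y^i_{l+1}$ determines $Y^i_l$. We estimate
\[
\Sigma=\sum_{l=1}^{L-1}H(Y_{l+1}\mid Y_l,\mathbf U_{l+1})
\]
from both sides.

For the lower bound, let $O^i_l$ consist of $\mathbf U_l$ and the $Y^{i'}_l$ with $i'\ne i$. The chain rule and further conditioning give $\Sigma\ge\sum_{i>n}\Sigma_i$, where
\[
\Sigma_i=\sum_lH(Y^i_{l+1}\mid Y^i_l,O^i_{l+1},G_i).
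\]
Take $R$ large in terms of $2^m/\delta$, and then $k\ge m$ large. Given $G_i$ and $Y^i_l$, the left side of \eqref{eq:flat} is at most $\delta\rho_{l+1}$ for any two possible values of $\xi$. So $U_{l+1}$ and each $Y^{i'}_{l+1}$ with $i'\neq i$ take at most two values, and $H(O^i_{l+1}\mid Y^i_l,O^i_l,G_i)\le d$. In the same way, $|f_i(\xi)|\le d$ gives $H(Y^i_1,O^i_1\mid G_i)\le Ck$. By \eqref{eq:long} and doubling, $H(\xi\mid Y^i_L,G_i)\le Ck$. Expand $H(Y^i_L,O^i_L\mid G_i)$ by the chain rule and use \eqref{eq:entropy}. This yields $\Sigma_i\ge(1-\nu)T-dT/m-Ck$, and therefore
\begin{equation}\label{eq:lower}
\Sigma\ge d'(1-\nu)T-CT/m-Ck.
\end{equation}

For the upper bound, use coordinates on $V/V_0$ given by an Auerbach basis. Let $K_l$ be the dyadic cube of side $\rho_l$ containing $\phi(\xi)$, and put $\hat Y_l=(Y_l,K_l)$. Expand both sides of $H(Y_L,\mathbf U_L)\le H(\hat Y_L,\mathbf U_L)$ by the chain rule. Since
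\[
H(U_{l+1}\mid\hat Y_l,\mathbf U_l)\le H(U_{l+1}\mid Y_l,\mathbf U_l),
\]
we obtain
\[
\Sigma\le H(K_1)+\sum_lH(\hat Y_{l+1}\mid\hat Y_l,\mathbf U_{l+1}).
\]
Here $H(K_1)\le Ck$. The functionals $f_i$ with $i>n$ have norm at most one on $V/V_0$, so $K_{l+1}$ determines $Y_{l+1}$ up to boundedly many choices. Given $K_l$, there are $2^{d'm}$ choices for $K_{l+1}$. If we also know a value $U_{l+1}\ne*$, then Claim \ref{claim:porous} and the porosity estimate leave only $C2^{(d'-\eta)m}$ choices, where $\eta=\eta(d,\eps_0)>0$. By (iii),
\[
\Sigma\le(d'-\eta)T+CT/m+a\delta mT+Ck.
\]
Together with \eqref{eq:lower}, this gives $\eta\le d\nu+C/m+a\delta m+Ck/T$. Our order of choices lets us make each term on the right at most $\eta/5$. This contradiction proves \eqref{eq:dual}.
\end{proof}

\subsection{Construction of the field}
Fix a large $k$, and let $T=\Lambda k$, where $\Lambda$ is a large integer depending only on the data. Consider all $b\in\Z$, $y\in\mathcal N_b$, $0\le n<d$, and $R$-independent tuples $(w_1,\dots,w_d)$ from $Z(y,b,2^k+5)$. For each such choice, fix a decomposition as in Lemma \ref{lem:color}. Call $w$ \emph{generic} at $x$ on $(b,b+T]$ if no decomposition with this $b$ has an index $i$ with $x\in F_i$ and $|w-w_i|\le5$.

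The \emph{windows} of $J$ are the $d+1$ ranges $(b,b+T]$ with $b=J-T,\dots,J-(d+1)T$. Let $W(x,J)$ now consist of the vectors $w$ of norm $2^k$ such that
\begin{enumerate}[(a)]
\item $\dist(x+r_bw,E)\le3r_b$ for each of these values of $b$;
\item on all windows but at most one, $w$ is $k$-stable or generic at $x$.
\end{enumerate}

\begin{claim}
The set $W(x,J)$ contains no $(R+5d)$-independent $d$-tuple.
\end{claim}
\begin{proof}
Given such a tuple, there is a window $(b,b+T]$ on which each of its vectors is $k$-stable or generic. List the $k$-stable ones first, and let $n$ be their number. We have $n<d$, by Lemma \ref{lem:sums} and because $E$ badly fits $d$-planes.

Choose $y\in\mathcal N_b$ within $r_b$ of $x$. By (a) and \eqref{eq:net}, moving each vector by at most $5$ gives an $R$-independent tuple in $Z(y,b,2^k+5)$. By Lemma \ref{lem:sums}, $x$ belongs to the corresponding set $F$. So $x\in F_i$ for some $i>n$, and the $i$th vector is not generic. This is a contradiction.
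\end{proof}

Define $\sigma(x,J)$ by Lemma \ref{lem:linear}, and $\tau$ by \eqref{eq:field}.

\subsection{Proof of Theorem \ref{thm:fixed}}
Fix a $(v,k)$-graph $g$ and a dyadic $I_0$, and put $w=2^kv$. Consider the dyadic $Q\subseteq I_0$ having a near point $x$ with $w\notin W(x,j(Q))$. By Proposition \ref{prop:reduce}, with $k=\log(1/\eps)+O(1)$, it suffices to bound their total length by $Ck|I_0|$. We may ignore the first $(d+1)T+k$ generations below $I_0$.

Suppose that (a) fails for some $b$, and let $t\in Q$. Then $t'=t+2^kr_b$ lies in $3I_0$, and
\[
r_b<\dist(g(t'),E)\le(2^k+1)r_b.
\]
A given $t'$ satisfies this for at most $k+1$ values of $b$, and each $b$ corresponds to $d+1$ values of $j(Q)$. Integrating in $t'$, these $Q$ have total length $O(k|I_0|)$.

Suppose that (b) fails, and let $\cA$ be the second family of Proposition \ref{prop:stable}. Consider the levels of the members of $\cA$ that contain $Q$. If a window contains none of these levels, then $w$ is $k$-stable on it. This follows by applying the proposition to the ancestor of $Q$ at the end of the window. There are two windows on which $w$ is neither $k$-stable nor generic; let $(b,b+T]$ be the later one. The earlier one contains one of the above levels. So the level-$b$ ancestor $Q'$ of $Q$ lies fewer than $dT$ generations below a member of $\cA$. All such $Q'$ have total length at most $dT2^{Ck}|I_0|$.

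Fix $Q'$ and one of the $d+1$ possible levels of $Q$. Since $w$ is not generic, $Q$ is contained in one of the sets estimated in Lemma \ref{lem:color}, for some $y\in\mathcal N_b$ within $3r_b$ of $g(Q')$. There are at most $2^{Ck}$ such sets, by doubling. Hence the intervals for which (b) fails have total length at most
\[
CT2^{Ck-\nu T}|I_0|,
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ this is $O(|I_0|)$. \qed

\section{The endpoint for line fields: proof of Theorem \ref{thm:lines}}\label{sec:lines}

Here $\X$ is a Hilbert space and $d=2$. We measure the distance between the lines spanned by unit vectors $u,v$ by $\angle(u,v)=\min|u\pm v|$. The constant $R$, and then the integer $\Lambda$, will be large in terms of the data.

\subsection{Construction of the field}
The construction is a variant of the one in \cite[Sections 5 and 7]{DES}. A unit vector $u$ is \emph{$k$-alive} at $x$ on $(b,J]$ if $N_{10}(x,su;b,J)=0$ for all $|s|\le2^k$. It is \emph{$k$-dominant} at $(x,J)$ if, for some $b<J$, it is $k$-alive on $(b,J]$ and every $k$-alive $u'$ on that range has $\angle(u,u')\le R2^{-k}$.

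Two $k$-dominant vectors are both alive on the shorter of their two ranges, so they are within $R2^{-k}$ of each other. Let $D_K$ be the set of lines whose directions are $k$-dominant for all $1\le k\le K$, so that $D_0$ consists of all lines. These sets are nested, and $\diam D_K\le R2^{-K}$. By completeness, some line $\sigma(x,J)$ lies in the closure of every nonempty $D_K$. Define $\tau$ by \eqref{eq:field}.

\subsection{The estimate on a graph}
Fix a $(v,1)$-graph $g$ and a dyadic $I_0$. Let $\cD$ be the family of dyadic $Q\subseteq I_0$ that have a near point. Let $v_Q$ be the mean of $g'$ on $Q$, so that $\frac12\le|v_Q|\le1$. Put $u_Q=v_Q/|v_Q|$ and
\[
\omega(Q)=\frac1{|Q|}\sup_{t\in Q,\ |s|\le2|Q|}\big(|g(t+s)-g(t)-sv_Q|+\dist(g(t+s),E)\big).
\]
Then
\begin{equation}\label{eq:omega}
\sum_{Q\in\cD}\omega(Q)^2|Q|\lesssim|I_0|.
\end{equation}
For the first term in $\omega$, apply Theorem \ref{thm:tst} to the curve $\{(t,g(t)):t\in\overline{5I_0}\}$ in $\R\oplus\X$. For the second (compare \cite[Lemma 4.3]{DES}), note that $\delta(t)=\dist(g(t),E)$ is $1$-Lipschitz and at most $4|Q|$ on $5Q$. Thus $\sup_{5Q}\delta^2\lesssim\int_{5Q}\delta$, and it remains to use $\sum_{j:\,4r_j\ge\delta(t)}\delta(t)/r_j\lesssim1$.

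Call $Q\in\cD$ \emph{$k$-steady} if $j(Q)\ge j(I_0)+\Lambda k$ and
\[
\omega(Q')\le2^{-k},\qquad|v_{Q'}-v_Q|\le2^{-k}
\]
for all dyadic $Q'\supseteq Q$ at most $\Lambda k$ generations above $Q$. Let $k(Q)$ be the least $k\ge1$ for which $Q$ is not $k$-steady.

\begin{claim}\label{claim:unsteady}
We have $\sum_{Q\in\cD}\varphi(2^{-k(Q)})|Q|\lesssim|I_0|$.
\end{claim}
\begin{proof}
Write $k=k(Q)$, and recall that $\varphi(2^{-k})\approx4^{-k}/k$. The intervals with $j(Q)<j(I_0)+\Lambda k$ contribute a convergent geometric series.

Suppose next that $\omega(Q')>2^{-k}$ for one of the relevant $Q'$. For fixed $Q'$ and $k$, such $Q$ have total length at most $(\Lambda k+1)|Q'|$. Summing over the $k$ with $2^{-k}<\omega(Q')$, their contribution is $O(\omega(Q')^2|Q'|)$, and \eqref{eq:omega} applies.

In the remaining case, all relevant $Q'$ have $\omega(Q')\le2^{-k}$, and one has $|v_{Q'}-v_Q|>2^{-k}$. Let $m$ be the power of two with $m\le k<2m$, and put
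\[
\cD_m=\{Q'\in\cD:4^{-m}/(8\Lambda m)\le\omega(Q')\le2^{-m}\}.
\]
The increment of the dyadic martingale $(v_{Q'})$ from $Q'$ to a child is at most $2\omega(Q')$. Let $(M^m_j)$ be the martingale that keeps only the increments from intervals in $\cD_m$. Over the last $\Lambda k$ generations above $Q$, the omitted increments add up to at most $2^{-k}/2$. So, on $Q$ and with $J=j(Q)$,
\[
\varphi(2^{-k})\lesssim\frac1m\max_{J-2\Lambda m\le j\le J}|M^m_J-M^m_j|^2,
\]
where $M^m_j=0$ for $j\le j(I_0)$. Integrate and sum over $J$. Doob's inequality and orthogonality give the bound $C\sum_{Q'\in\cD_m}\omega(Q')^2|Q'|$. Each $Q'$ lies in $\cD_m$ for boundedly many powers of two $m$, so \eqref{eq:omega} finishes the proof.
\end{proof}

\begin{claim}\label{claim:steady}
Fix $k$. The $k$-steady $Q$ having a near point $x$ such that $u_Q$ is not $k$-dominant at $(x,j(Q))$ have total length $O(|I_0|)$.
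\end{claim}
\begin{proof}
Call $I_0$ a top. Below each top $I$, let the maximal $Q'\in\cD$ with $Q'\subsetneq I$ and $\max\{\omega(Q'),|v_{Q'}-v_I|\}>2^{-k}$ be tops as well. By \eqref{eq:omega} and orthogonality, the tops have total length $O(4^k|I_0|)$.

Let $Q$ and $x$ be as in the claim, and let $I$ be the smallest top containing the $\Lambda k$-th ancestor of $Q$. Put $b=j(I)$ and $J=j(Q)\ge b+\Lambda k$. Then $|v_I-v_Q|\le2\cdot2^{-k}$. Every $Q'$ with $Q\subseteq Q'\subsetneq I$ has $\omega(Q')\le2^{-k}$ and $|v_{Q'}-v_Q|\le3\cdot2^{-k}$. Using the ancestor of level $j-k$, we get
\begin{equation}\label{eq:straight}
|g(t+s)-g(t)-sv_Q|+\dist(g(t+s),E)\le7r_j
\end{equation}
for $t\in Q$, $b+k<j\le J$ and $|s|\le2^{k+1}r_j$. The same holds with $v_I$ in place of $v_Q$ and $11$ in place of $7$.

By \eqref{eq:straight}, $u_Q$ is $k$-alive at $x$ on $(b+k,J]$. So some $u$ with $\angle(u,u_Q)>R2^{-k}$ is also $k$-alive there. In particular $2^k\geq R/2$. Let $I'$ be the ancestor of $Q$ of level $b+k+1$, with left endpoint $t'$. By \eqref{eq:net}, $2^ku$ is within $13$ of some $w\in Z(g(t'),b+k+1,2^k+13)$. For large $R$ we have $|w|\le2^{k+1}$ and $D:=\dist(w,\R v_I)\ge R/2$. Moreover,
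\begin{equation}\label{eq:alive}
\dist(g(t)+s'r_jw,E)\le25r_j\qquad(t\in Q,\ |s'|\le1,\ b+k<j\le J).
\end{equation}

Fix $I,I',w,J$, and let $H$ be the union of the corresponding $Q$. We show that $H$ is porous. Let $t\in H$, $b+k<j\le J$, $R_1=100/\eps_0$ and $l_j=r_j|w|/D$. There is $\zeta=sv_I+s'r_jw$ with $|\zeta|\le R_1r_j$ and $\dist(g(t)+\zeta,E)>100r_j$. Its coefficients satisfy $|s'|\le R_1/D$ and $|s|\le4R_1l_j$. If $|s_1|\le l_j$, then orthogonal projection onto $\R w$ gives $|s_1v_I-s''r_jw|\le r_j$ for some $|s''|\le1/D$. For large $R$ we have $|s+s_1|\le2^{k+1}r_j$ and $|s'-s''|\le1$. Thus
\[
|g(t+s+s_1)+(s'-s'')r_jw-(g(t)+\zeta)|\le12r_j,
\]
and \eqref{eq:alive} shows that $t+s+s_1\notin H$.

So an interval of radius $l_j$, centered within $4R_1l_j$ of $t$, misses $H$. Since $r_j\le l_j\le2^kr_j$, the porosity estimate applies between the scales $C2^kr_J$ and $|I'|$. It gives $|H|\lesssim2^{-\eta(J-b-2k)}|I'|$. Sum over $J\ge b+\Lambda k$, the $2^{Ck}$ choices of $w$, and all $I'$ and $I$. The result is $O(2^{Ck-\eta\Lambda k}|I_0|)$, which is $O(|I_0|)$ for large $\Lambda$.
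\end{proof}

Let $x$ be near $Q$, and let $k$ be the first index for which $Q$ is not $k$-steady or $u_Q$ is not $k$-dominant. Then $\R u_Q\in D_{k-1}$, so $\dist(u_Q,\sigma(x,j(Q)))\lesssim2^{-k}$. Since $\sum_k\varphi(2^{-k})<\infty$, Claims \ref{claim:unsteady} and \ref{claim:steady} give
\begin{equation}\label{eq:gauge}
\sum_{Q\in\cD}\ \sup_{x\text{ near }Q}\varphi\big(\dist(u_Q,\sigma(x,j(Q)))\big)|Q|\lesssim|I_0|.
\end{equation}

\subsection{Conclusion}
Given $\Gamma$, take the graphs $g_S$ from Lemma \ref{lem:trees} with $k=1$. For $B=B(x,2r_j)\in\cF(\Gamma)$, choose a dyadic interval $Q'\subseteq I(B)$ of level $j+1$, and let $Q$ be its ancestor of level $j-3$. Then $x$ is near $Q$, and $|u_{Q'}-u_Q|\lesssim\omega(Q)$. Apply Lemma \ref{lem:compare} to the images of the endpoints of $Q'$. Outside the discarded family,
\[
\theta^\tau_\Gamma(AB)\lesssim\beta_\Gamma(\lambda B)+\omega(Q)+\dist(u_Q,\tau(B)).
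\]
The function $\varphi$ is increasing, $\varphi(2t)\lesssim\varphi(t)$, and $\varphi(t)\le t^2$. The theorem now follows from \eqref{eq:tst}, \eqref{eq:omega}, \eqref{eq:gauge} and $\sum_S|I_S|\lesssim\ell(\Gamma)$. \qed

\section{Counterexamples: proofs of Theorems \ref{thm:example} and \ref{thm:banach}}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We adapt the construction of \cite[Section 8]{DES}. Let $N=\lfloor\eps^{-2}/2\rfloor$. Choose powers of two $1=L_1>\dots>L_N$ with $L_{n+1}\le\eps^2L_n$, subject to one more smallness condition below. For signs $\xi_i=\pm1$ and $t\in[0,1]$, set
\[
\psi_n(t)=\big(L_n/4-\dist(t,L_n(\Z+\tfrac12))\big)_+,\qquad f_n=\eps\sum_{i\le n}\xi_i\psi_i.
\]
The derivatives $\psi_i'$ are orthogonal, so $\|f_n'\|_2^2\le1/4$. Let $P_n$ be the union of the graphs of $f_n$ over all signs, and let $E=P_N\times[-2,2]^{d-2}$.

We first check porosity. If $\psi_i(t)>0$, then $\dist(t,L_n\Z)\le\psi_i(t)$ for all $n>i$. The first nonzero $\psi_n(t)$ with $n>i$ is therefore at most $\psi_i(t)/2$, and it has $L_n<4\psi_i(t)$. It follows that $\sum_{n>i}\psi_n(t)<\psi_i(t)$. So two graphs meet above $t$ only if their signs agree for every $i$ with $\psi_i(t)>0$. Also, $t$ is an endpoint of a tent of $\psi_i$ for at most one $i$. Hence, near any point, $P_{n-1}$ is contained in four lines. By compactness we can choose $L_n$ so small that this holds in every disk of radius $3L_n$.

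In a disk of radius $2r<2L_n$, the set $P_n$ then lies in boundedly many lines. If also $r\ge L_{n+1}$, where $L_{N+1}=0$, then $P_N$ lies within $\eps r$ of $P_n$. For $r\ge1$ it lies within $\eps r$ of a single line. In all cases, the part of $P_N$ in a disk of radius $r$ lies in boundedly many strips of width $2\eps r$. For small $\eps$, the set $E$ is thus porous with a constant independent of $\eps$.

Now fix $\cF$ and $\tau$. Choose the signs, a point $y\in[-1,1]^{d-2}$, and a vector $z\in\{0,e_1,\dots,e_{d-2}\}\subset\R^{d-2}$ independently and uniformly. The curve
\[
\Gamma=\{(t,f_N(t),y+tz):0\le t\le1\}\subseteq E
\]
has $1\le\diam\Gamma\le\ell(\Gamma)\lesssim1$.

Fix $n$, the signs $\xi_1,\dots,\xi_{n-1}$, and a power of two $r\in[10\eps L_n,L_n/100]$. The function $f_{n-1}$ is affine on each period of $\psi_n$, and on at least three quarters of the periods its slope $s$ satisfies $|s|\le1$. We can therefore find $\gtrsim r^{1-d}$ points $p=(t,f_{n-1}(t),y')$, mutually $10r$-separated, such that $y'\in[0,\frac12]^{d-2}$, $|s|\le1$, and $\psi_n$ has constant nonzero slope on $[t,t+r]$. Each $p$ is within $r/40$ of $E$. So $B(p,0.9r)$ lies in a ball $B_p\in\cF$ of radius $2r$, and these balls are distinct.

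For small $c'>0$, the $d$ vectors $(1,s\pm\eps,0)$ and $(1,s+\eps,e_i)$ cannot all lie within $c'\eps$ of the hyperplane $\tau(B_p)$. Otherwise every coordinate of its unit normal would be $O(c')$. With probability $\gtrsim r^{d-2}$, the pair $(\xi_n,z)$ produces an offending vector and $|y+tz-y'|\le r/10$. The points of $\Gamma$ with parameters $t$ and $t+r/10$ then lie in $B_p$. Their difference is $r/10$ times that vector, up to an error $O(\eps^2r)$. Hence $\beta^\tau_\Gamma(AB_p)\ge c\eps$.

Each pair $(n,r)$ thus contributes $\gtrsim1$ to the expected value of the sum in the theorem. There are $\gtrsim N\log(1/\eps)$ pairs, all with different $r$. Some $\Gamma$ attains at least the expected value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
The positive assertions follow from Theorem \ref{thm:main} and Pisier's theorem. For the converses we need only $d=2$ and $A=1$.

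Choose $e\in\X$ and a functional $f$ with $|e|=\|f\|=f(e)=1$, and put $Y=\ker f$. Given a dyadic martingale $M_0,\dots,M_N$ on $[0,1)$ in the unit ball of $Y$, let
\[
G(t)=te+\int_0^tM_N,\qquad E=\Gamma=G([0,1]).
\]
Then $|t-s|\le|G(t)-G(s)|\le2|t-s|$. So $E$ is doubling and, by counting separated points, badly fits $2$-planes, both with absolute constants.

For a dyadic $I$ of level $n\ge3$, the set $G(\overline I)$ lies in a ball $B\in\cF(\Gamma)$ of radius $4|I|$. Each ball is used boundedly often. Consider the images of the endpoints and the midpoint of $I$. Since the increments of the martingale lie in $\ker f$, these three points show that, for every field $\tau$,
\[
\theta^\tau_\Gamma(B)\ge\beta_\Gamma(B)\gtrsim|M_{n+1}-M_n|\quad\text{on }I.
\]

If Theorem \ref{thm:DES} holds in $\X$, this bounds $N$ in terms of $\eps$ whenever all increments have norm at least $\eps$. In other words, for no $\eps>0$ does the unit ball of $Y$ contain arbitrarily tall dyadic $\eps$-trees. By James' theorem \cite{James}, this is equivalent to the superreflexivity of $Y$, and hence of $\X$.

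If \eqref{eq:strong} holds with a uniform constant, we get $\sum_n\mathbb E|M_{n+1}-M_n|^p\le C$. Since $\X=Y\oplus\R e$ and $Y\ne\{0\}$, the same bound holds for martingales in the unit ball of $\X$. We finish with the renorming argument of \cite{Pisier}. Let $U(x)$ be the supremum of this sum over such martingales with $M_0=x$. Then $U$ is bounded and even, and
\[
U\big(\tfrac{x+y}2\big)\ge\tfrac12\big(U(x)+U(y)\big)+\big|\tfrac{x-y}2\big|^p.
\]
So $\Psi(x)=|x|+U(0)-U(x)\ge|x|$ is convex and Lipschitz on $B(0,\frac12)$, and $K=\{\Psi\le\frac14\}$ is the unit ball of an equivalent norm. For $x,y\in K$ we have $\Psi(\frac{x+y}2)\le\frac14-|\frac{x-y}2|^p$. Thus $K$ contains a ball of radius $c|x-y|^p$ about $\frac{x+y}2$, which shows that $\X$ is $p$-convex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei and D. Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 3--22.

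\bibitem{AO} G. Alberti and M. Ottolini, \emph{On the structure of continua with finite length and Go\l ab's semicontinuity theorem}, Nonlinear Anal. 153 (2017), 35--55.

\bibitem{BM1} M. Badger and S. McCurdy, \emph{Subsets of rectifiable curves in Banach spaces I: sharp exponents in traveling salesman theorems}, Illinois J. Math. 67 (2023), 203--274.

\bibitem{BM2} M. Badger and S. McCurdy, \emph{Subsets of rectifiable curves in Banach spaces II: universal estimates for almost flat arcs}, Illinois J. Math. 67 (2023); arXiv:2208.10288.

\bibitem{BKO} D. Bate, I. Kangasniemi and T. Orponen, \emph{Cheeger's differentiation theorem via the multilinear Kakeya inequality}, arXiv:1904.00808.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. 34 (2005), 358--372.

\bibitem{DES} G. C. David, S. Eriksson-Bique and R. Schul, \emph{Coarse and pointwise tangent fields}, arXiv:2508.04653.

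\bibitem{FRT} J. Fakcharoenphol, S. Rao and K. Talwar, \emph{A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. 69 (2004), 485--497.

\bibitem{Guth} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 147--153.

\bibitem{James} R. C. James, \emph{Some self-dual properties of normed linear spaces}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 159--175.

\bibitem{Jones} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.

\bibitem{Merlo} A. Merlo, \emph{On the WALA conjecture, Alberti representations and applications}, arXiv:2605.29804.

\bibitem{Okikiolu} K. Okikiolu, \emph{Characterization of subsets of rectifiable curves in $\mathbf R^n$}, J. London Math. Soc. (2) 46 (1992), 336--348.

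\bibitem{Pisier} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{Schul} R. Schul, \emph{Subsets of rectifiable curves in Hilbert space---the analyst's TSP}, J. Anal. Math. 103 (2007), 331--375.

\bibitem{Takac} J. Tak\'a\v c, \emph{Perturbations of measures and sets having curves in $d$ directions}, arXiv:2604.15887.

\end{thebibliography}

\end{document}
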